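\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\om}{\omega}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short construction of minimally nonperfectly divisible graphs
with a bisimplicial vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen disproved a conjecture of Ho\`ang by constructing, for each
\(t\geq1\), a minimally nonperfectly divisible graph with clique number
three, a bisimplicial vertex of degree four, \(93+30(t-1)\) vertices and
\(320+104(t-1)\) edges. We give a short, self-contained proof of this
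theorem. It uses a different construction, whose minimality comes from
the criticality of the Gr\"otzsch graph. The construction gives an
explicit example with \(n\) vertices and \(m\) edges whenever
\[
 3n+28\leq m\leq 4n-52.
\]
In particular, there are examples of every order \(n\geq80\). All of them
have a cutvertex.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Perfect divisibility; bisimplicial vertex; Gr\"otzsch graph;
critical graph.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).}
05C17; 05C15.

\section{Introduction}

Graphs in this paper are finite and simple, and colourings are proper.
We write \(\chi(G)\) for the chromatic number of \(G\) and \(\om(G)\) for
its clique number. A graph is \emph{perfect} when these two numbers agree
on each of its induced subgraphs.

A \emph{perfect division} of a graph \(H\) is a partition \((A,B)\) of
\(V(H)\) in which \(A\), the \emph{perfect part}, induces a perfect graph
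and \(B\) induces a graph of clique number less than \(\om(H)\).
Ho\`ang \cite{Hoang2018} calls a graph \emph{perfectly divisible} when
all its induced subgraphs that contain an edge have perfect divisions.
The minimal forbidden induced subgraphs for this property are the
\emph{minimally nonperfectly divisible} graphs, or \emph{MNPD} graphs.

The neighbourhood of a vertex in an MNPD graph is never a clique
\cite[Lemma~2.2]{Hoang2026}. Ho\`ang expected that this could be extended
to \emph{bisimplicial} vertices, those whose neighbourhood is a union of
two cliques.

\begin{conjecture}[{\cite[Conjecture~4.5]{Hoang2026}}]
A graph with a bisimplicial vertex is not MNPD.
\end{conjecture}

Chen \cite[Theorem~1.2]{Chen2026} refuted the conjecture as follows.

\begin{theorem}\label{thm:main}
One can explicitly construct pairwise nonisomorphic MNPD graphs
\(G_1,G_2,\ldots\) of clique number three such that each \(G_t\) has a
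bisimplicial vertex \(v_t\) of degree four and
\[
 |V(G_t)|=93+30(t-1),\qquad |E(G_t)|=320+104(t-1).
\]
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. We use
different graphs, and at no extra cost they realise many more orders and
sizes.

\begin{theorem}\label{thm:general}
For all integers \(n,m\) with \(3n+28\leq m\leq4n-52\), there is an
explicit MNPD graph with \(n\) vertices, \(m\) edges, clique number
three, a cutvertex, and a bisimplicial vertex of degree four.
\end{theorem}

Chen's graphs also have cutvertices. As Hu, Xu and Zhuang observed
\cite[Section~4]{HuXuZhuang2026}, they therefore disprove Ho\`ang's
conjecture that MNPD graphs have no clique cutsets. We also recover
Chen's negative answer \cite[Corollary~1.3]{Chen2026} to the
prescribed-vertex question \cite[Problem~4.1]{HuXuZhuang2026}.

\begin{corollary}\label{cor:prescribed}
Each graph \(G_t-v_t\) constructed here is perfectly divisible and has an
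edge that is disjoint from the perfect part of every perfect division.
\end{corollary}

Chen's proof rests on a 15-vertex graph whose root lies in the perfect
part of every perfect division. The neighbourhood of the root is the
Gr\"otzsch graph minus a vertex of degree three; call it \(L\). If the
root is outside the perfect part, then \(L\) receives a 3-colouring, and
three fixed pairs of its vertices are monochromatic in three different
colours. We take from \cite{Chen2026} the idea of forcing vertices into
the perfect part, the graph \(L\), and this use of its colourings. All
the facts we need about \(L\) are proved below.

The difference lies in what is attached to \(L\). Chen adds four vertices
with many neighbours in \(L\). The verification then takes a separate
argument for each of the three pairs, five listed partitions, and the
3-colourability of all triangle-free graphs on at most ten vertices.
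A further base graph supplies the bisimplicial vertex, and a lemma on
rooted products combines the pieces. We instead attach an \emph{arm} for
each pair, by a single rule. If the pair is outside the perfect part, two
odd holes through its arm force a triangle outside that part. Deleting
any vertex of the arm breaks one of these holes. The two tips of an arm
are already bisimplicial of degree four. This lets us take a 5-cycle as
the base graph, and it also makes triangle-free induced subgraphs easy to
3-colour.

Section~\ref{sec:preliminaries} collects the facts about \(L\).
Section~\ref{sec:auxiliary} adds the arms, and Section~\ref{sec:family}
joins three of the resulting graphs to a 5-cycle and proves both
theorems. Section~\ref{sec:prescribed} deduces the corollary.

\section{Preliminaries and the Gr\"otzsch graph}\label{sec:preliminaries}

The subgraph of \(G\) induced by a set \(X\) is written \(G[X]\). An
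\emph{odd hole} is an induced cycle of odd length at least five. It is
immediate from the definition that a perfect graph has no odd hole, and
that a triangle-free graph is perfect exactly when it is bipartite.

Call a partition \((A,B)\) of \(V(G)\) \emph{admissible} if \(G[A]\) is
perfect and \(G[B]\) is triangle-free. Admissibility is preserved by
restriction to induced subgraphs. When \(\om(G)=3\), the admissible
partitions are precisely the perfect divisions. We build them one vertex
at a time by the following standard observation; compare
\cite[proof of Theorem~3.1]{HuXuZhuang2026}.

\begin{lemma}\label{lem:extend}
Let \((A,B)\) be an admissible partition of \(G-v\). If the neighbours of
\(v\) in \(B\) form an independent set, then \((A,B\cup\{v\})\) is
admissible. If its neighbours in \(A\) form a clique, possibly empty,
then \((A\cup\{v\},B)\) is admissible.
\end{lemma}

\begin{proof}
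The first statement is clear. For the second, let \(J\) be an induced
subgraph of \(G[A\cup\{v\}]\) containing \(v\). Then \(v\) has fewer than
\(\om(J)\) neighbours in \(J\), so an \(\om(J)\)-colouring of the perfect
graph \(J-v\) extends to \(J\).
\end{proof}

The \emph{Gr\"otzsch graph} \(M\) consists of a cycle
\(c_0c_1c_2c_3c_4\), vertices \(u_0,\ldots,u_4\) with \(u_i\) adjacent to
\(c_{i-1}\) and \(c_{i+1}\) (indices modulo five), and a vertex \(w\)
adjacent to every \(u_i\). It is triangle-free and has 20 edges. Put
\(L=M-u_0\), so that \(L\) has 10 vertices and 17 edges, and let
\[
 (p_1,p_2,p_3)=(c_1,c_4,w),\qquad (q_1,q_2,q_3)=(u_3,u_2,c_0).
\]
The vertices \(p_i\) are the neighbours of \(u_0\) in \(M\). Both triples
are independent, and \(p_i\) is adjacent to \(q_j\) exactly when
\(i\neq j\).

The next lemma is a form of the familiar fact that \(M\) is 4-critical.
The recolouring in its proof is Mycielski's argument
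\cite{Mycielski1955}, and the pairs in (ii) are those used in
\cite{Chen2026}.

\begin{lemma}\label{lem:grotzsch}
The graphs \(M\) and \(L\) satisfy the following.
\begin{enumerate}
\item For each vertex \(v\) of \(M\), the graph \(M-v\) is 3-colourable.
\item In any 3-colouring of \(L\), the vertices \(p_1,p_2,p_3\) have
distinct colours, and \(q_i\) has the colour of \(p_i\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume by rotation that \(v\in\{w,c_0,u_0\}\). If
\(v=w\), colour the cycle with three colours and give \(u_i\) the colour
of \(c_i\). Otherwise colour the path \(c_1c_2c_3c_4\) with 1 and 2. If
\(v=c_0\), give every \(u_i\) colour 3 and \(w\) colour 1. If \(v=u_0\),
give each remaining \(u_i\) the colour of \(c_i\), and give \(c_0\) and
\(w\) colour 3.

For (ii), suppose that some colour is missing from \(p_1,p_2,p_3\). Then
the colouring extends to \(M\). Recolour each \(c_i\) that has the colour
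of \(w\) with the colour of \(u_i\). The recoloured vertices are pairwise
nonadjacent, and \(u_i\) is adjacent to \(w\), \(c_{i-1}\) and
\(c_{i+1}\). We have therefore 2-coloured a 5-cycle, which is impossible.
Finally, \(q_i\) is adjacent to both \(p_j\) with \(j\neq i\), so it has
the colour of \(p_i\).
\end{proof}

\section{The auxiliary graphs
\texorpdfstring{\(\boldsymbol{D(s)}\)}{D(s)}}\label{sec:auxiliary}

Fix \(i\in\{1,2,3\}\) and, reading indices modulo three, write
\[
 p=p_i,\qquad q=q_i,\qquad d=p_{i+1},\qquad e=q_{i+2}.
\]
Then \(p-e-d-q\) is an induced path in \(L\). An \emph{arm of length
\(s\geq1\) at \(i\)} consists of new vertices
\(x_1,\ldots,x_s,a,a',y,y'\), with the following edges.
\begin{itemize}
\item The vertices \(x_1,\ldots,x_s\) form a path. Each \(x_k\) is joined
to \(q\) if \(k\) is odd and to \(p\) if \(k\) is even. In addition,
\(x_s\) is joined to \(e\) if \(s\) is odd and to \(d\) if \(s\) is even.
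\item Both \(a\) and \(a'\) are joined to \(x_1\) and \(p\).
\item The vertex \(y\) is joined to \(a,p,d\), the vertex \(y'\) is
joined to \(a',p,d\), and \(yy'\) is an edge.
\end{itemize}
See Figure~\ref{fig:arm}. We call \(y\) and \(y'\) the \emph{tips} of the
arm. Exchanging \((a,y)\) with \((a',y')\) is a symmetry. The neighbours
of \(y\) induce the path
\begin{equation}\label{eq:tip}
 a-p-y'-d,
\end{equation}
so each tip is bisimplicial of degree four. Moreover, \(y\) lies on the
odd hole
\begin{equation}\label{eq:hole}
 \begin{cases}
 (y,a,x_1,\ldots,x_s,e,d)&\text{if \(s\) is odd},\\
 (y,a,x_1,\ldots,x_s,d)&\text{if \(s\) is even}.
 \end{cases}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm},
  l/.style={v,fill=black!15}]
 \node[l] (p) at (0,0) {\(p\)};
 \node[l] (q) at (0.6,-2.5) {\(q\)};
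 \node[l] (d) at (3.2,0) {\(d\)};
 \node[l] (e) at (0.6,2.5) {\(e\)};
 \node[v] (x) at (-2,0) {\(x_1\)};
 \node[v] (a) at (-0.6,1.3) {\(a\)};
 \node[v] (aa) at (-0.6,-1.3) {\(a'\)};
 \node[v] (y) at (1.5,0.9) {\(y\)};
 \node[v] (yy) at (1.5,-0.9) {\(y'\)};
 \draw (p)--(e) (p)--(a) (p)--(aa) (p)--(y) (p)--(yy);
 \draw (x)--(aa) (aa)--(yy) (yy)--(d) (y)--(yy);
 \draw (x) to[out=-90,in=180] (q);
 \draw (d) to[out=-90,in=0] (q);
 \draw[very thick] (x)--(a) (a)--(y) (y)--(d);
 \draw[very thick] (x) to[out=90,in=180] (e);
 \draw[very thick] (d) to[out=90,in=0] (e);
\end{tikzpicture}
\caption{An arm of length one. The shaded vertices belong to \(L\), and
the heavy cycle is the hole \eqref{eq:hole}.}
\label{fig:arm}
\end{figure}

Let \(D(s)\) be obtained from \(L\) by adding an arm of length \(s\) at
1 and arms of length one at 2 and 3. Let \(Y\) be its set of six tips,
and call \(S=V(D(s))\setminus Y\) its \emph{body}.

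Starting from \(L\), add the body vertices of each arm in the order
\(x_s,\ldots,x_1,a,a'\). Each of them has exactly two earlier neighbours,
and these are nonadjacent. Hence the body is triangle-free, and any
3-colouring of an induced subgraph of \(L\) extends greedily to the body
vertices of any of the arms. In particular, the body is 3-colourable. An
arm of length \(s\) contributes \(s+4\) vertices and \(2(s+2)+7\) edges,
so
\begin{equation}\label{eq:D-counts}
 |S|=18+s,\qquad |V(D(s))|=24+s,\qquad |E(D(s))|=54+2s.
\end{equation}

\begin{lemma}\label{lem:auxiliary}
Let \(s\geq1\) and \(D=D(s)\).
\begin{enumerate}
\item The graph \(D\) has no admissible partition \((A,B)\) with
\(B\cap S\) independent.
\item For each \(v\in V(D)\), the graph \(D-v\) has such a partition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that \((A,B)\) is such a partition. The set
\(A\cap V(L)\) induces a triangle-free perfect graph, which is bipartite.
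Thus \(B\cap V(L)\) is a colour class in a 3-colouring of \(L\). By
Lemma~\ref{lem:grotzsch}(ii), it contains \(p_i\) and \(q_i\) for some
\(i\). Consider the arm at \(i\). Every vertex of the hole
\eqref{eq:hole} other than \(y\) lies in \(S\) and is adjacent to \(p\)
or \(q\), so it lies in \(A\). Hence \(y\in B\), and by symmetry
\(y'\in B\). Now \(B\) contains the triangle \(pyy'\), a contradiction.

For (ii), first 3-colour \(V(L)\setminus\{v\}\), calling one colour red,
so that \(p_i\) is red exactly when \(v\) belongs to the arm at \(i\).
Lemma~\ref{lem:grotzsch} allows this. If \(v\in V(L)\), restrict a
3-colouring of \(M-v\) in which \(u_0\) is red. If \(v\) is in the arm at
\(i\), take a 3-colouring of \(L\) in which \(p_i\) is red. Extend the
colouring to the body vertices of the arms not containing \(v\). Put the
red vertices in \(B\) and the other coloured vertices in \(A\). This
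partition is admissible, and \(B\) is independent. We place the remaining
vertices by Lemma~\ref{lem:extend}, adding only tips to \(B\).

\smallskip\noindent\emph{An arm not containing \(v\).}
Here \(p\notin B\), and only the tips remain. Add \(y\) to \(B\); its
neighbours there lie in the independent set \(\{a,d\}\). If
\(d\notin B\), add \(y'\) to \(B\), where its neighbours lie in the
independent set \(\{a',y\}\). If \(d\in B\), add \(y'\) to \(A\), where
its neighbours lie in the clique \(\{a',p\}\).

\smallskip\noindent\emph{The arm containing \(v\), if there is one.}
Here \(p,q\in B\) by Lemma~\ref{lem:grotzsch}(ii), and so \(d,e\in A\).
By symmetry assume that \(v\notin\{a',y'\}\). Add \(y'\) to \(B\), where
its only neighbour is \(p\). The other vertices of the arm induce a tree
\(T\), namely the path \(y,a,x_1,\ldots,x_s\) with a leaf \(a'\) at
\(x_1\). Exactly two edges join \(T\) to \(A\), one at each end of this
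path. Since \(v\) lies on the path, each component of \(T-v\) sends at
most one edge to \(A\). We can therefore add the vertices of \(T-v\) to
\(A\) one at a time, each with at most one neighbour already there.
\end{proof}

\section{The infinite family}\label{sec:family}

Let \(k,\ell\geq1\). Take a 5-cycle \(C=r_1r_2r_3r_4r_5\) and split its
vertex set into the independent sets
\[
 R_1=\{r_1\},\qquad R_2=\{r_2,r_4\},\qquad R_3=\{r_3,r_5\}.
\]
Add disjoint copies \(D_1,D_2,D_3\) of \(D(k),D(\ell),D(1)\),
respectively, and let \(S_j\) and \(Y_j\) be the body and the set of tips
of \(D_j\). The graph \(G=G(k,\ell)\) is completed by joining every
vertex of \(R_j\) to every vertex of \(S_j\), for \(j=1,2,3\). By
\eqref{eq:D-counts},
\begin{equation}\label{eq:counts}
\begin{split}
 |V(G)|&=5+(24+k)+(24+\ell)+25=78+k+\ell,\\
 |E(G)|&=5+(54+2k)+(54+2\ell)+56+(18+k)+2(18+\ell)+2\cdot19\\
       &=261+3k+4\ell.
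\end{split}
\end{equation}

\begin{proposition}\label{prop:parameters}
In \(G\), the vertex \(r_1\) is a cutvertex and every tip is bisimplicial
of degree four. Moreover, \(\om(G)=3\).
\end{proposition}

\begin{proof}
The vertex \(r_1\) separates \(D_1\) from the rest of \(G\). Tips gain no
neighbours in \(G\), so by \eqref{eq:tip} each is bisimplicial of degree
four and lies in a triangle but in no larger clique. A clique without a
tip lies in \(C\) or in some \(R_j\cup S_j\). It has at most three
vertices, because \(R_j\) is independent and \(S_j\) is triangle-free.
\end{proof}

\begin{lemma}\label{lem:no-division}
The graph \(G\) admits no perfect division.
\end{lemma}

\begin{proof}
A perfect division \((A,B)\) would be admissible, since \(\om(G)=3\). As
\(C\) is an odd hole, \(B\) contains a vertex of some \(R_j\). This vertex
is adjacent to all of \(S_j\), so \(B\cap S_j\) is independent. The
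restriction to \(D_j\) contradicts Lemma~\ref{lem:auxiliary}(i).
\end{proof}

\begin{lemma}\label{lem:proper}
If \(J\) is a proper induced subgraph of \(G\) with an edge, then \(J\)
has a perfect division.
\end{lemma}

\begin{proof}
\emph{Clique number three.}
It suffices to find an admissible partition of \(G-v\) for every vertex
\(v\). If \(v\in V(C)\), put the three bodies in \(B\) and everything else
in \(A\). There are no edges between the bodies, so \(B\) is
triangle-free. The set \(A\) induces the disjoint union of a path and a
matching.

If \(v\in V(D_j)\), partition \(D_j-v\) by Lemma~\ref{lem:auxiliary}(ii)
and add \(R_j\) to \(B\). No triangle is created, since \(R_j\) and
\(B\cap S_j\) are independent. For both \(h\neq j\), add \(S_h\) to \(B\)
and \(R_h\cup Y_h\) to \(A\). This last step only adds triangle-free
components to \(G[B]\) and components that are paths to \(G[A]\), so the
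partition is admissible.

\smallskip\noindent\emph{Clique number two.}
It suffices to 3-colour \(J\), since we can then take one colour class
for \(B\). A tip in \(J\) is bisimplicial and \(J\) is triangle-free, so
the tip has degree at most two in \(J\). We may therefore colour the tips
last. Give the vertices of \(R_j\cap V(J)\) colour \(j\). If \(J\) meets
\(R_j\), then \(S_j\cap V(J)\) is independent, and we give it a single
colour other than \(j\). If \(J\) misses \(R_j\), we use any 3-colouring
of the body \(S_j\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemmas~\ref{lem:no-division} and~\ref{lem:proper}, every
\(G(k,\ell)\) is MNPD, and Proposition~\ref{prop:parameters} supplies its
other structural properties. For Theorem~\ref{thm:general}, take
\[
 k=4n-m-51,\qquad \ell=m-3n-27.
\]
Both are positive by hypothesis, and \eqref{eq:counts} gives \(n\)
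vertices and \(m\) edges.

For Theorem~\ref{thm:main}, let
\[
 G_t=G(16t-15,\,14t),
\]
and let \(v_t\) be the tip \(y\) of the arm at 1 in \(D_1\). By
\eqref{eq:counts}, the graph \(G_t\) has \(63+30t=93+30(t-1)\) vertices
and \(216+104t=320+104(t-1)\) edges. No two of these graphs have the same
order, so no two are isomorphic.
\end{proof}

The smallest graph of the construction, \(G(1,1)\), has 80 vertices and
268 edges.

\section{The prescribed-vertex consequence}\label{sec:prescribed}

The question of Hu, Xu and Zhuang \cite[Problem~4.1]{HuXuZhuang2026} is
whether each vertex of a perfectly divisible graph lies in the perfect
part of at least one perfect division. The negative answer follows from
the minimality of \(G_t\) and the shape of the neighbourhood of a tip.

\begin{proof}[Proof of Corollary~\ref{cor:prescribed}]
Use the notation of the arm containing \(v_t=y\). The graph \(G_t-y\) is
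perfectly divisible because \(G_t\) is MNPD. Any perfect division
\((A,B)\) of it is admissible, and by Lemma~\ref{lem:no-division} it does
not extend to an admissible partition of \(G_t\). By
Lemma~\ref{lem:extend}, the path \(a-p-y'-d\) therefore has an edge in
\(B\) and two nonadjacent vertices in \(A\). The only edge of this path
whose complementary pair is nonadjacent is \(py'\). Hence \(p,y'\in B\).
\end{proof}

\end{document}
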